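\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}

\title[Short paths of normal and commuting Hermitian matrices]
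{Short paths of normal and\\ commuting Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two normal $d\times d$ matrices $A$ and $B$ can be joined by a path of normal matrices whose length in the operator norm is at most $52\,\|A-B\|$. This answers Bhatia's question whether the optimal constants are bounded in $d$. For $N$-tuples of commuting Hermitian matrices, we show that a bound independent of $d$ exists if and only if $N\le 3$. The main tool is a simultaneous unitary block-diagonalization which does not require a spectral gap. As an application, we obtain Lin's theorem, with the optimal rate and with control of the Lipschitz constant, for curves of almost normal matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%------------------------------------------------------------
\section{Introduction}
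%------------------------------------------------------------

By a classical theorem of Weyl, the eigenvalues of two Hermitian matrices $A$ and $B$ can be paired so that no pair is further apart than the operator norm $\|A-B\|$. For normal matrices, Bhatia, Davis, and McIntosh \cite{BDM83} proved the same up to a universal factor, and Holbrook \cite{Hol92} showed that this factor must exceed $1$. We refer to \cite[Chapters VI and VII]{Bha97} for the history.

A geometric approach to these inequalities was initiated by Bhatia \cite{Bha82} and developed by Bhatia and Holbrook \cite{BH85}. Their \emph{normal path inequality} bounds the optimal matching distance between the spectra of $A$ and $B$ by the length of any path of normal matrices from $A$ to $B$. The Hermitian matrices form a vector space, so Weyl's theorem follows. The normal matrices form a singular cone, and one is led to ask how much longer than the chord a path in this cone has to be.

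Let $k(d)$ be the infimum of all $k$ such that any two normal $d\times d$ matrices $A,B$ are joined by a normal path of length at most $k\,\|A-B\|$. It is known that $k(2)=1$ and $k(3)>1$; see \cite{BH85,Hol92}. In \cite{Bha07}, Bhatia asked whether the sequence $k(d)$ is bounded and, if so, what its supremum is. In this paper we prove that it is bounded. We also determine for which $N$ the analogous statement holds for $N$ commuting Hermitian matrices.

A related reduction to blocks is used in the work of Parusi\'nski and Rainer \cite{PR26} on the stability of eigenvalues in Sobolev spaces, which builds on a splitting lemma of Parusi\'nski and Rond \cite{PRo20}. There, nearby normal matrices are put into block-diagonal form simultaneously, with first order bounds for the conjugated matrices, and the problem is handed down to the blocks. The blocks come from a gap in the spectrum, the bounds come from compactness, and the induction is on $d$. Hence all constants depend on $d$.

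We also reduce to blocks, but we cannot count on a gap: for large $d$, the eigenvalues may fill a large region densely on the scale $\|A-B\|$. Instead we cut the two spectra along two \emph{interlaced} families of vertical lines. We show that the two resulting block decompositions commute after a controlled unitary conjugation (Proposition~\ref{p:BD}). On each block the real part can be made scalar at a bounded cost, which leaves one Hermitian matrix fewer. So the induction is on the number of commuting Hermitian matrices and not on their size.

Local connectivity of sets of commuting matrices, in the $\ep$--$\delta$ sense, has been studied by $C^*$-algebraic methods; see the homotopy lemmas of Bratteli, Elliott, Evans, and Kishimoto \cite{BEEK98} and the work of Loring and Vides \cite{LV18}. We know of no earlier length bound that is linear in $\|A-B\|$ and independent of $d$. Overlapping spectral windows are a familiar device for almost commuting matrices (see e.g.\ \cite{Dav85}), and interlaced decompositions occur in the index theory of quantum walks \cite{GNVW12}. The way we intertwine two nearby systems of projections goes back to Sz.-Nagy and Kato; see \cite[Chapters I and II]{Kat76}.

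We now state the results.

\subsection{Normal matrices}

Let $\Norm(d)\subseteq M_d(\C)$ be the set of normal matrices. The main theorem does not require finite dimension.

\begin{theorem}\label{t:normal}
Let $A$ and $B$ be bounded normal operators on a complex Hilbert space. There is a path $\gamma$ of normal operators from $A$ to $B$ whose length satisfies
\[
    \ell(\gamma)\le 52\,\|A-B\|.
\]
It consists of five line segments and one arc $t\mapsto e^{tK}Te^{-tK}$ with $K^*=-K$. In particular, $k(d)\le 52$ for all $d$.
\end{theorem}

Theorem~\ref{t:normal} will be proved in Section~\ref{sec:normal}. The proof is elementary and the path is explicit.

\begin{remark}
The path lies in the unital von Neumann algebra generated by $A$ and $B$. If $A$ and $B$ are real matrices, it consists of real matrices. Both facts can be read off from the construction.
\end{remark}

\subsection{Commuting Hermitian matrices}

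Let $\Comm_N(d)$ be the set of $N$-tuples $\bX=(X_1,\dots,X_N)$ of commuting Hermitian $d\times d$ matrices. On tuples we use the norm $\|\bX\|=\max_a\|X_a\|$. Let $k_N(d)$ be the infimum of all $k$ such that any $\bX,\bX'\in\Comm_N(d)$ are joined by a path in $\Comm_N(d)$ of length at most $k\,\|\bX-\bX'\|$.

Clearly $k_1(d)=1$. Taking real and imaginary parts, Theorem~\ref{t:normal} gives $k_2(d)\le 104$. The induction can be carried one step further.

\begin{theorem}\label{t:triple}
There is a universal constant $C$ such that $k_3(d)\le C$ for all $d$.
\end{theorem}

The proof, in Section~\ref{sec:triple}, uses the quantitative form of Lin's theorem \cite{Lin97} due to Kachkovskiy and Safarov \cite{KS16}.

\subsection{Optimality of the results}

For four matrices, even uniform local connectivity fails.

\begin{theorem}\label{t:four}
There are universal constants $c,C>0$ with the following property. Let $N\ge4$ and $d\ge C$. Then there exist $\bX,\bX'\in\Comm_N(d)$, of norm at most $1$, such that
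\[
    \|\bX-\bX'\|\le C\,d^{-1/5}
\]
and every continuous path from $\bX$ to $\bX'$ in $\Comm_N(d)$ leaves the open ball of radius $1/4$ around $\bX$. In particular, $k_N(d)\ge c\,d^{1/5}$.
\end{theorem}

The example is constructed in Section~\ref{sec:example}. Altogether,
\[
    \sup_d k_N(d)<\infty\quad\text{if and only if}\quad N\le3.
\]

We have not tried to optimize the constant $52$, and we do not answer the second part of Bhatia's question. Our proof is also specific to the operator norm.

\begin{problem}
Determine $\sup_d k(d)$. Does Theorem~\ref{t:normal} hold for matrices with the Frobenius norm, with some constant independent of $d$?
\end{problem}

\subsection{Applications}

The first application is an extension theorem.

\begin{corollary}\label{c:ext}
Let $\emptyset\ne E\subseteq\R$. Every Lipschitz map $f:E\to\Norm(d)$ extends to a map $\R\to\Norm(d)$ with Lipschitz constant at most $52\Lip(f)$.
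\end{corollary}

The second concerns curves of almost normal matrices.

\begin{corollary}\label{c:Lin}
There is a universal constant $C$ with the following property. Let $I$ be a compact interval and $T:I\to M_d(\C)$ continuous. Then there is a continuous curve $A:I\to\Norm(d)$ such that
\[
    \max_{t\in I}\|A(t)-T(t)\|\le C\,\max_{t\in I}\|[T(t)^*,T(t)]\|^{1/2}.
\]
If $T$ is Lipschitz, then $A$ can be chosen so that, in addition, $\Lip(A)\le C\Lip(T)$.
\end{corollary}

The exponent $1/2$ is dictated by homogeneity. A version without a rate is contained in the work of Friis and R{\o}rdam \cite{FR96}. The rate in \cite{KS16} is proved for $C^*$-algebras of real rank zero, a class which does not contain $C(I,M_d(\C))$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the operator inequalities that we need. The block-diagonalization is established in Section~\ref{sec:BD}. It is applied to normal operators in Section~\ref{sec:normal} and to commuting triples in Section~\ref{sec:triple}. Section~\ref{sec:example} contains the example and can be read independently. The two corollaries are proved in Section~\ref{sec:app}.

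\subsection{Notation}

All operators are bounded, $\|\cdot\|$ is the operator norm, and $[S,T]=ST-TS$. Scalars are identified with multiples of the identity. Projections are orthogonal, and $E^\perp=1-E$. We write $1_J(X)$ for the spectral projection of a self-adjoint operator $X$ and a Borel set $J\subseteq\R$. Inner products are linear in the first argument.

%------------------------------------------------------------
\section{Operator inequalities}\label{sec:prelim}
%------------------------------------------------------------

The material of this section is known. We include the short proofs, since the constants will be used.

\subsection{Block sums}

Let $(E_l)$ and $(F_l)$ be two finite families, each consisting of mutually orthogonal projections. Then, for all operators $Z_l$,
\begin{equation}\label{eq:block}
    \Big\|\sum_l E_lZ_lF_l\Big\|=\max_l\|E_lZ_lF_l\|.
\end{equation}
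In particular, for a projection $E$,
\begin{equation}\label{eq:commproj}
    \|[E,Z]\|=\|EZE^\perp-E^\perp ZE\|\le\|Z\|.
\end{equation}

\subsection{Sylvester's equation}

\begin{lemma}[See \cite{DK70} or {\cite[Section VII.2]{Bha97}}]\label{l:Syl}
Let $S$ and $T$ be self-adjoint operators on $\cH_1$ and $\cH_2$, respectively. Assume that their spectra lie in two half-lines at distance $\delta>0$. Then, for all $Z:\cH_2\to\cH_1$,
\[
    \|Z\|\le\delta^{-1}\|SZ-ZT\|.
\]
\end{lemma}

\begin{proof}
After a translation and possibly a change of sign, $S\ge\delta$ and $T\le0$. Then $Z=\int_0^\infty e^{-tS}(SZ-ZT)e^{tT}\,dt$.
\end{proof}

\subsection{The unitary polar factor}

\begin{lemma}\label{l:polar}
Let $\|M-1\|<1$ and let $W:=M(M^*M)^{-1/2}$. Then:
\begin{enumerate}
\item For all operators $Y_1,Y_2$,
\[
    \|Y_1W-WY_2\|\le\|M^{-1}\|\max\big\{\|Y_1M-MY_2\|,\ \|Y_2M^*-M^*Y_1\|\big\}.
\]
\item We have $W=e^K$, where $K^*=-K$ and $\|[K,Z]\|\le\frac\pi2\|[W,Z]\|$ for all $Z$.
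\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s:=\|M^{-1}\|^{-1}$ and
\[
    H:=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad
    Y:=\begin{pmatrix}Y_1&0\\0&Y_2\end{pmatrix}.
\]
The spectrum of $H$ avoids $(-s,s)$, and
\[
    \begin{pmatrix}0&W\\W^*&0\end{pmatrix}=\sgn H=\lim_{r\to\infty}\frac1\pi\int_{-r}^r(H+it)^{-1}\,dt.
\]
Since $[Y,(H+it)^{-1}]=-(H+it)^{-1}[Y,H](H+it)^{-1}$, we get
\[
    \|[Y,\sgn H]\|\le\frac{\|[Y,H]\|}{\pi}\int_\R\frac{dt}{s^2+t^2}=\frac{\|[Y,H]\|}{s}.
\]
This implies (1).

(2) Let $\omega$ be in the spectrum of the unitary operator $W$. Choose unit vectors $v_n$ with $W^*v_n-\bar\omega v_n\to0$. Then
\[
    \langle Mv_n,v_n\rangle=\omega\,\langle(M^*M)^{1/2}v_n,v_n\rangle+o(1).
\]
The real part of the left-hand side is at least $1-\|M-1\|>0$, so $\operatorname{Re}\omega>0$. Consequently, $S_t:=(1-t+tW)^{-1}$ satisfies $\|S_t\|^2\le((1-t)^2+t^2)^{-1}$ for $t\in[0,1]$. The principal logarithm $K:=\int_0^1(W-1)S_t\,dt$ of $W$ is skew-adjoint, and
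\[
    [K,Z]=\int_0^1S_t[W,Z]S_t\,dt.
\]
It remains to note that $\int_0^1((1-t)^2+t^2)^{-1}\,dt=\pi/2$.
\end{proof}

\subsection{Almost normal matrices}

The following result is needed only for Theorem~\ref{t:triple} and Corollary~\ref{c:Lin}.

\begin{proposition}[\cite{KS16}]\label{p:KS}
There is a universal constant $C_0$ such that, for all $d$ and all $T\in M_d(\C)$, there exists $A\in\Norm(d)$ with $\|A-T\|\le C_0\|[T^*,T]\|^{1/2}$.
\end{proposition}

%------------------------------------------------------------
\section{Uniform block-diagonalization without a spectral gap}\label{sec:BD}
%------------------------------------------------------------

\subsection{Interlaced spectral windows}\label{ssec:windows}

Let $X$ and $X'$ be self-adjoint operators on a Hilbert space $\cH$ with
\begin{equation}\label{eq:close}
    \|X-X'\|\le\tfrac1{10}.
\end{equation}
For $k,l\in\Z$, set
\[
    P_k:=1_{[k,k+1)}(X),\qquad Q_l:=1_{[l-\frac12,\,l+\frac12)}(X').
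\]
Only finitely many of these projections are nonzero. We write $P_{<k}:=\sum_{j<k}P_j$, and define $P_{>k}$, $Q_{\le k}$, and $Q_{>k}$ in the same way.

The next proposition splits every $P_k$ into two halves. After a unitary conjugation, every $Q_l$ is the sum of two adjacent halves.

\begin{proposition}\label{p:BD}
There exist decompositions $P_k=R_k^-+R_k^+$ into mutually orthogonal projections and a skew-adjoint operator $K$ such that, with
\[
    W:=e^K\quad\text{and}\quad\tilde Q_l:=R_{l-1}^++R_l^-,
\]
the following holds.
\begin{enumerate}
\item $WQ_lW^*=\tilde Q_l$ for all $l$.
\item If $Y$ commutes with $X$ and $Y'$ commutes with $X'$, then the block-diagonal part
\[
    Y^\flat:=\sum_k\big(R_k^-YR_k^-+R_k^+YR_k^+\big)
\]
satisfies $\|Y-Y^\flat\|\le\frac54\|Y-Y'\|$.
\item If $Z$ commutes with all $\tilde Q_l$ and $Y'$ commutes with all $Q_l$, then
\[
    \|Z-WY'W^*\|\le\tfrac87\|Z-Y'\|.
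\]
\item $\|[K,Z]\|\le\frac\pi2\|WZW^*-Z\|$ for all $Z$.
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{ssec:split}--\ref{ssec:conj}.

\subsection{Splitting the windows}\label{ssec:split}

The operator $Z=P_{<k}Q_{>k}$ satisfies
\[
    XZ-ZX'=P_{<k}(X-X')Q_{>k}.
\]
We have $X\le k$ on the range of $P_{<k}$, and $X'\ge k+\frac12$ on the range of $Q_{>k}$. So Lemma~\ref{l:Syl} applies with $\delta=\frac12$. The same is true for $P_{>k}Q_{\le k}$. By \eqref{eq:close},
\begin{equation}\label{eq:DK}
    \|P_{<k}Q_{>k}\|\le\tfrac15,\qquad\|P_{>k}Q_{\le k}\|\le\tfrac15.
\end{equation}

Consider $G_k:=P_kQ_{>k}P_k$ as an operator on $P_k\cH$. Then $0\le G_k\le1$ and
\[
    G_k-G_k^2=P_kQ_{>k}P_{<k}Q_{>k}P_k+P_kQ_{>k}P_{>k}Q_{>k}P_k.
\]
Since $P_{>k}Q_{>k}P_k=-P_{>k}Q_{\le k}P_k$, it follows from \eqref{eq:DK} that $\|G_k-G_k^2\|\le0.08$. As $0.09\cdot0.91>0.08$, the spectrum of $G_k$ is contained in $[0,0.09]\cup[0.91,1]$.

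Thus $G_k$ has a spectral gap, even if $X$ and $X'$ have none. Let $R_k^-$ and $R_k^+$ be its spectral projections for $[0,0.09]$ and $[0.91,1]$, respectively, extended by zero to $\cH$. Then $P_k=R_k^-+R_k^+$. Moreover,
\[
    R_k^-Q_{>k}R_k^-=R_k^-G_kR_k^-\quad\text{and}\quad R_k^+Q_{\le k}R_k^+=R_k^+(1-G_k)R_k^+,
\]
so that
\begin{equation}\label{eq:RQ}
    \|R_k^-Q_{>k}\|\le0.3,\qquad\|R_k^+Q_{\le k}\|\le0.3.
\end{equation}

Let us prove (2). The operator $Y$ commutes with $P_k$, and $Y'$ commutes with $Q_{>k}$. Hence, on $P_k\cH$,
\[
    [G_k,Y]=P_k[Q_{>k},Y-Y']P_k,
\]
which has norm at most $\|Y-Y'\|$, by \eqref{eq:commproj}. We apply Lemma~\ref{l:Syl}, with $\delta=0.82$, to the restrictions of $G_k$ to the ranges of $R_k^+$ and $R_k^-$. This gives
\[
    \|R_k^\pm YR_k^\mp\|\le\tfrac1{0.82}\,\|[G_k,Y]\|\le\tfrac54\|Y-Y'\|.
\]
Since $Y-Y^\flat=\sum_k(R_k^+YR_k^-+R_k^-YR_k^+)$, assertion (2) follows from \eqref{eq:block}.

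\subsection{Distant windows}

Set $\Pi_l:=1-P_{l-1}-P_l$. The next lemma bounds the interaction of all pairs of disjoint windows at once, independently of their number.

\begin{lemma}\label{l:tail}
We have $\|\Pi_lQ_l\|\le\frac15$ for all $l$, and
\[
    \Big\|\sum_l\Pi_lQ_l\Big\|\le\frac{\pi}{5\sqrt3}<0.37.
\]
\end{lemma}

\begin{proof}
Put $Z_l:=\Pi_lQ_l$. Then
\[
    (X-l)Z_l=Z_l(X'-l)+\Pi_l(X-X')Q_l.
\]
We have $|X-l|\ge1$ on the range of $\Pi_l$, and $|X'-l|\le\frac12$ on the range of $Q_l$. Thus
\[
    \|Z_l\|\le\|(X-l)Z_l\|\le\tfrac12\|Z_l\|+\tfrac1{10},
\]
and therefore
\begin{equation}\label{eq:weighted}
    \|Z_l\|\le\|(X-l)Z_l\|\le\tfrac15.
\end{equation}

For $j\in\Z\setminus\{-1,0\}$, let $D_j:=\sum_lP_{l+j}Q_l$, and let $\delta_j$ be the distance from $0$ to $[j,j+1]$. Each positive integer occurs exactly twice among the $\delta_j$. For $v\in\cH$, \eqref{eq:weighted} gives
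\[
    \sum_j\delta_j^2\|D_jv\|^2=\sum_l\sum_j\delta_j^2\|P_{l+j}Q_lv\|^2
    \le\sum_l\|(X-l)Z_lQ_lv\|^2\le\tfrac1{25}\|v\|^2.
\]
Since $\sum_lZ_l=\sum_jD_j$, the Cauchy--Schwarz inequality yields
\[
    \Big\|\sum_lZ_lv\Big\|\le\sum_j\|D_jv\|\le\Big(\sum_j\delta_j^{-2}\Big)^{1/2}\,\frac{\|v\|}5=\frac{\pi}{5\sqrt3}\,\|v\|.\qedhere
\]
\end{proof}

\subsection{The conjugating unitary}\label{ssec:conj}

The projections $\tilde Q_l$ are mutually orthogonal, their sum is $1$, and
\[
    1-\tilde Q_l=\Pi_l+R_{l-1}^-+R_l^+.
\]
Set $M:=\sum_l\tilde Q_lQ_l$. Then
\[
    1-M=\sum_l\Pi_lQ_l+\sum_lR_{l-1}^-Q_l+\sum_lR_l^+Q_l.
\]
By \eqref{eq:RQ} and \eqref{eq:block}, the last two sums have norm at most $0.3$ each. Together with Lemma~\ref{l:tail}, we get $\|1-M\|<0.97$. So $M$ is invertible. The same estimates give, for $v\in\cH$,
\[
    \|Mv\|^2=\sum_l\|\tilde Q_lQ_lv\|^2\ge(1-0.04-0.09-0.09)\sum_l\|Q_lv\|^2=0.78\,\|v\|^2.
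\]
Hence $\|M^{-1}\|\le\frac87$.

Let $W=e^K$ be the polar factor of $M$, as in Lemma~\ref{l:polar}. Then (4) holds by Lemma~\ref{l:polar}(2). Since $MQ_l=\tilde Q_lM$, the operator $M^*M$ commutes with $Q_l$, and so $WQ_l=\tilde Q_lW$. This is (1). Finally, for $Z$ and $Y'$ as in (3),
\[
    ZM-MY'=\sum_l\tilde Q_l(Z-Y')Q_l,\qquad Y'M^*-M^*Z=\sum_lQ_l(Y'-Z)\tilde Q_l.
\]
By \eqref{eq:block}, both operators have norm at most $\|Z-Y'\|$. Now (3) follows from Lemma~\ref{l:polar}(1). The proof of Proposition~\ref{p:BD} is complete.\qed

\subsection{Rounded operators}\label{ssec:round}

In the situation of Proposition~\ref{p:BD}, we set
\[
    X_P:=\sum_k\big(k+\tfrac12\big)P_k,\qquad X_R:=\sum_ll\,\tilde Q_l,\qquad X_Q:=\sum_ll\,Q_l.
\]
Then $WX_QW^*=X_R$ and $X_R-X_P=\frac12\sum_k(R_k^+-R_k^-)$. Consequently,
\begin{equation}\label{eq:round}
    \|X-X_P\|\le\tfrac12,\qquad\|X_P-X_R\|\le\tfrac12,\qquad\|X_Q-X'\|\le\tfrac12.
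\end{equation}
By \eqref{eq:close} and the triangle inequality,
\begin{equation}\label{eq:round2}
    \|WX_QW^*-X_Q\|=\|X_R-X_Q\|\le1.6.
\end{equation}

%------------------------------------------------------------
\section{Short paths of normal operators}\label{sec:normal}
%------------------------------------------------------------

In this section we prove Theorem~\ref{t:normal}.

We may assume that $A\ne B$ and, after scaling, that $\|A-B\|=\frac1{10}$. Write $A=X+iY$ and $B=X'+iY'$ with self-adjoint $X,Y,X',Y'$. Then
\[
    [X,Y]=[X',Y']=0,\qquad\|X-X'\|\le\tfrac1{10},\qquad\|Y-Y'\|\le\tfrac1{10}.
\]
We apply Proposition~\ref{p:BD} to $X,X'$ and use the notation of Section~\ref{ssec:round}.

The operator $Y^\flat$ is self-adjoint and commutes with all $R_k^\pm$, hence with all $P_k$ and all $\tilde Q_l$. By Proposition~\ref{p:BD}(2),
\begin{equation}\label{eq:Y1}
    \|Y-Y^\flat\|\le0.125,\qquad\|Y^\flat-Y'\|\le0.225.
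\end{equation}
By Proposition~\ref{p:BD}(3), it follows that
\begin{equation}\label{eq:Y2}
    \|Y^\flat-WY'W^*\|\le0.258,\qquad\|WY'W^*-Y'\|\le0.483.
\end{equation}

The path $\gamma$ is the concatenation of the following six pieces.
\begin{enumerate}
\item The segment from $A=X+iY$ to $X_P+iY$. Both $X$ and $X_P$ commute with $Y$.
\item The segment from $X_P+iY$ to $X_P+iY^\flat$. Both $Y$ and $Y^\flat$ commute with $X_P$.
\item The segment from $X_P+iY^\flat$ to $X_R+iY^\flat$. Both $X_P$ and $X_R$ commute with $Y^\flat$.
\item The segment from $X_R+iY^\flat$ to $X_R+iWY'W^*$. Both $Y^\flat$ and $WY'W^*$ commute with $X_R=WX_QW^*$.
\item The arc $e^{tK}Te^{-tK}$, where $T:=X_Q+iY'$ and $t$ runs from $1$ to $0$. It starts at $WTW^*=X_R+iWY'W^*$.
\item The segment from $X_Q+iY'$ to $B=X'+iY'$. Both $X_Q$ and $X'$ commute with $Y'$.
\end{enumerate}
Along each segment the real and imaginary parts commute, and the arc consists of unitary conjugates of the normal operator $T$. So $\gamma$ is a path of normal operators.

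By \eqref{eq:round}, the pieces (1), (3), and (6) have length at most $0.5$ each. By \eqref{eq:Y1} and \eqref{eq:Y2}, the pieces (2) and (4) have length at most $0.125$ and $0.258$, respectively. The arc has constant speed $\|[K,T]\|$. By Proposition~\ref{p:BD}(4), \eqref{eq:round2}, and \eqref{eq:Y2},
\[
    \|[K,T]\|\le\tfrac\pi2\|WTW^*-T\|\le\tfrac\pi2(1.6+0.483)<3.28.
\]
Altogether,
\[
    \ell(\gamma)\le1.5+0.125+0.258+3.28<5.2=52\,\|A-B\|.
\]
This proves Theorem~\ref{t:normal}.\qed

%------------------------------------------------------------
\section{Short paths of commuting triples}\label{sec:triple}
%------------------------------------------------------------

In this section we prove Theorem~\ref{t:triple}. The letter $C$ denotes universal constants.

\subsection{Reductions}

We identify $(X_1,X_2,X_3)\in\Comm_3(d)$ with the pair $(X,Y):=(X_1,X_2+iX_3)$. The pairs obtained in this way are precisely those in which $X$ is Hermitian, $Y$ is normal, and $[X,Y]=0$. We call them \emph{admissible}. We measure pairs with the norm $\max\{\|X\|,\|Y\|\}$, which changes distances and lengths by a factor of at most $2$. By scaling, it suffices to join two admissible pairs $(X,Y)$ and $(X',Y')$ at distance $\frac1{10}$ by an admissible path of length at most $C$.

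Line segments in the second component will be replaced by the following paths.

\begin{lemma}\label{l:blockwise}
Let $H$ be Hermitian and let $Y_0,Y_1\in\Norm(d)$ commute with $H$. Then $Y_0$ and $Y_1$ are joined by a path of normal matrices commuting with $H$, of length at most $52\|Y_0-Y_1\|$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:normal} in each eigenspace of $H$, parameterize the resulting paths on $[0,1]$ with constant speed, and take the direct sum. By \eqref{eq:block}, the sum is Lipschitz with constant at most $52\|Y_0-Y_1\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:triple}}

Apply Proposition~\ref{p:BD} to $X,X'$. Then $\|Y-Y^\flat\|\le\frac18$, but $Y^\flat$ need not be normal. We first correct this.

Let $R$ be one of the projections $R_k^\pm$, and consider $T_R:=RYR$ on $R\,\C^d$. Since $Y$ is normal,
\[
    T_R^*T_R-T_RT_R^*=RYR^\perp Y^*R-RY^*R^\perp YR.
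\]
Since $Y^\flat$ commutes with $R$, both $R^\perp YR$ and $RYR^\perp$ have norm at most $\|Y-Y^\flat\|\le\frac18$. So the right-hand side is the difference of two positive semidefinite matrices of norm at most $\frac1{64}$. By Proposition~\ref{p:KS}, $T_R$ is within distance $C_0/8$ of a normal operator on $R\,\C^d$.

Let $Y^\natural$ be the direct sum of these normal operators. It is normal, it commutes with all $R_k^\pm$, and $\|Y^\natural-Y^\flat\|\le C_0/8$ by \eqref{eq:block}. Using Proposition~\ref{p:BD}(3), we conclude that
\begin{equation}\label{eq:Y3}
    \|Y-Y^\natural\|\le C,\qquad\|Y^\natural-WY'W^*\|\le C,\qquad\|WY'W^*-Y'\|\le C.
\end{equation}

Now we pass through the admissible pairs
\begin{align*}
    (X,Y)&\to(X_P,Y)\to(X_P,Y^\natural)\to(X_R,Y^\natural)\\
    &\to(X_R,WY'W^*)\to(X_Q,Y')\to(X',Y').
\end{align*}
The first, third, and sixth steps are line segments, of length at most $\frac12$ by \eqref{eq:round}. In the second and fourth steps we use Lemma~\ref{l:blockwise}, with $H=X_P$ and $H=X_R$, respectively. Their lengths are at most $C$, by \eqref{eq:Y3}. In the fifth step we conjugate $(X_Q,Y')$ by $e^{tK}$, where $t$ runs from $1$ to $0$. Its length is $\max\{\|[K,X_Q]\|,\|[K,Y']\|\}$, which is at most $C$ by Proposition~\ref{p:BD}(4), \eqref{eq:round2}, and \eqref{eq:Y3}. All six paths consist of admissible pairs. This proves Theorem~\ref{t:triple}.\qed

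%------------------------------------------------------------
\section{An example with four matrices}\label{sec:example}
%------------------------------------------------------------

The correction in Section~\ref{sec:triple} has no analogue in the next step of the induction, because three almost commuting Hermitian matrices need not be close to commuting ones \cite{Dav85}. We turn this failure into a proof of Theorem~\ref{t:four}. Two ingredients are standard: the spin matrices with their signature invariant (see \cite{Cho88,HL10}), and the winding number of a determinant, as used by Exel and Loring \cite{EL89}.

It suffices to treat $N=4$. For larger $N$ one appends zeros, and the first four components of a commuting path again form a commuting path.

\subsection{A commuting dilation of the spin matrices}

Let $j$ be a positive integer so large that $\ep:=(j+1)^{-1/2}<\frac1{24}$. Let $V$ be the irreducible representation of $SU(2)$ of dimension $2j+1$, with the usual Hermitian generators $J_1,J_2,J_3$. Thus $\sum_aJ_a^2=j(j+1)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. By the Clebsch--Gordan decomposition, $\sum_aJ_a\otimes\sigma_a$ has the eigenvalue $j$ with multiplicity $2j+2$ and the eigenvalue $-(j+1)$ with multiplicity $2j$. So its signature is $2$.

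\begin{lemma}\label{l:dilation}
For some $n\le4(2j+1)^2+1$, there exist an isometric embedding $V\subseteq\C^n$ and real diagonal $n\times n$ matrices $Z_1,Z_2,Z_3$ with $\sum_aZ_a^2=1$ such that the projection $p$ onto $V$ satisfies
\[
    pZ_ap|_V=\frac{J_a}{j+1},\qquad\|p^\perp Z_ap\|\le\ep,\qquad a=1,2,3.
\]
\end{lemma}

\begin{proof}
For $\omega\in S^2$, let $E_\omega$ be the rank one projection onto the eigenspace of $\sum_a\omega_aJ_a$ for the eigenvalue $j$. With respect to the invariant probability measure on $S^2$,
\[
    (2j+1)\int E_\omega\,d\omega=1,\qquad(2j+1)\int\omega_aE_\omega\,d\omega=\frac{J_a}{j+1}.
\]
The first identity follows from Schur's lemma. In the second, the left-hand side equals $cJ_a$ for a constant $c$, since the adjoint representation occurs once in $\operatorname{End}(V)$. Taking the trace against $J_a$ and summing over $a$ gives $j=c\,j(j+1)$.

By Carath\'eodory's theorem, there are $n\le4(2j+1)^2+1$ points $\omega^\nu\in S^2$ and weights $w_\nu>0$ such that
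\[
    \sum_\nu w_\nu E_{\omega^\nu}=1,\qquad\sum_\nu w_\nu\,\omega^\nu_aE_{\omega^\nu}=\frac{J_a}{j+1}.
\]
Let $e_\nu$ be a unit vector in the range of $E_{\omega^\nu}$. Then $v\mapsto(\sqrt{w_\nu}\,\langle v,e_\nu\rangle)_\nu$ is an isometry, and $Z_a:=\diag(\omega^1_a,\dots,\omega^n_a)$ has the required compression to $V$. Finally, on $V$,
\[
    \sum_apZ_ap^\perp Z_ap=1-\frac{j(j+1)}{(j+1)^2}=\ep^2.\qedhere
\]
\end{proof}

For $t\in[0,1]$, set
\[
    Z_a(t):=Z_a-t\,(pZ_ap^\perp+p^\perp Z_ap),\qquad\Sigma(t):=\sum_aZ_a(t)\otimes\sigma_a.
\]
Then $\Sigma(0)^2=1$, the trace of $\Sigma(0)$ is zero, and $\|\Sigma(t)-\Sigma(0)\|\le3\ep<1$. So all $\Sigma(t)$ are invertible and have signature $0$. Moreover, $\Sigma(1)=\Sigma_V\oplus\Sigma_{V^\perp}$ is block-diagonal. By Lemma~\ref{l:dilation}, $\sig\Sigma_V=2$, and hence
\begin{equation}\label{eq:sig}
    \sig\Sigma_{V^\perp}=-2.
\end{equation}

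\subsection{The two tuples}

For $\theta\in[0,\pi]$, consider the following tuple on $\C^n=V\oplus V^\perp$:
\[
    \bF(\theta,t):=\big(\cos\theta,\ \sin\theta\,Z_1(t),\ \sin\theta\,Z_2(t),\ \sin\theta\,Z_3(t)\big).
\]
For $t=0$ it is commuting, with joint spectrum in $S^3$. For $t=1$ it splits as $\bF_V(\theta)\oplus\bF_{V^\perp}(\theta)$. Note that $\bF_V(0)=(1,0,0,0)$ and $\bF_V(\pi)=(-1,0,0,0)$.

Let $m:=\lceil1/\ep\rceil$ and $\theta_k:=\pi k/m$. We take copies $V_0,\dots,V_m$ of $V$ and copies $V_1^\perp,\dots,V_m^\perp$ of $V^\perp$, and pair the summands of
\[
    V_0\oplus V_1^\perp\oplus V_1\oplus\cdots\oplus V_m^\perp\oplus V_m
\]
in two ways:
\begin{itemize}
\item $\bX(t)$ acts by $\bF_V(0)$ on $V_0$, and by $\bF(\theta_k,t)$ on $V_k\oplus V_k^\perp$, for $1\le k\le m$;
\item $\bX'(t)$ acts by $\bF(\theta_{k-1},t)$ on $V_{k-1}\oplus V_k^\perp$, for $1\le k\le m$, and by $\bF_V(\pi)$ on $V_m$.
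\end{itemize}
Then $\bX:=\bX(0)$ and $\bX':=\bX'(0)$ are commuting tuples with joint spectrum in $S^3$.

The tuples $\bX(1)$ and $\bX'(1)$ agree on each $V_k$. On $V_k^\perp$ they equal $\bF_{V^\perp}(\theta_k)$ and $\bF_{V^\perp}(\theta_{k-1})$, respectively. We obtain a path $\beta$ of Hermitian tuples from $\bX$ to $\bX'$, which in general do not commute, in three stages:
\begin{enumerate}
\item follow $\bX(t)$ from $t=0$ to $t=1$;
\item on all $V_k^\perp$ simultaneously, decrease the angle from $\theta_k$ to $\theta_{k-1}$;
\item follow $\bX'(t)$ from $t=1$ to $t=0$.
\end{enumerate}
Its length is at most $2\ep+\pi/m\le6\ep$. In particular,
\begin{equation}\label{eq:dist}
    \|\bX-\bX'\|\le6\ep,
\end{equation}
and $\beta$ lies in the open ball $\mathcal B$ of radius $\frac14$ around $\bX$ in the space of all Hermitian $4$-tuples.

\subsection{Proof of Theorem~\ref{t:four}}

For a Hermitian tuple $\mathbf Y=(Y_0,Y_1,Y_2,Y_3)$, set
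\[
    q(\mathbf Y):=Y_0\otimes1+i\sum_{a=1}^3Y_a\otimes\sigma_a.
\]
The map $q$ is linear and $\|q(\mathbf Y)\|\le4\|\mathbf Y\|$. If $\mathbf Y$ is commuting, then $q(\mathbf Y)$ is unitarily equivalent to a direct sum of blocks, one for each joint eigenvalue $y\in\R^4$, and each block is $|y|$ times an element of $SU(2)$. Hence $\det q(\mathbf Y)\ge0$ for commuting $\mathbf Y$, and $q(\bX)$ is unitary.

It follows that $q$ is invertible on the convex set $\mathcal B$. So $\det q$ has a continuous argument $\vartheta:\mathcal B\to\R$. On commuting tuples, $\vartheta$ takes values in $2\pi\Z$. Therefore $\vartheta$ is constant along every continuous commuting path in $\mathcal B$. We claim that
\begin{equation}\label{eq:wind}
    \vartheta(\bX')-\vartheta(\bX)=2\pi.
\end{equation}

For $\theta\in[0,\pi]$ and an invertible Hermitian matrix $\Lambda$, put
\[
    \alpha(\theta,\Lambda):=\sum_\lambda\sgn(\lambda)\,\arg\big(\cos\theta+i|\lambda|\sin\theta\big),
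\]
where the sum runs over the eigenvalues of $\Lambda$ with multiplicities and $\arg\in[0,\pi]$. This is a continuous argument of $\det(\cos\theta+i\sin\theta\,\Lambda)$, and
\[
    \alpha(0,\Lambda)=0,\qquad\alpha(\pi,\Lambda)=\pi\sig\Lambda,\qquad\alpha(\theta,\Sigma(0))=0.
\]
Since $q(\bF(\theta,t))=\cos\theta+i\sin\theta\,\Sigma(t)$, the increments of $\vartheta$ along the first and third stages of $\beta$ add up to
\[
    \sum_{k=1}^m\alpha(\theta_k,\Sigma(1))-\sum_{k=1}^m\alpha(\theta_{k-1},\Sigma(1))=\pi\sig\Sigma(1)=0.
\]
By \eqref{eq:sig}, the increment along the second stage is
\[
    \sum_{k=1}^m\big(\alpha(\theta_{k-1},\Sigma_{V^\perp})-\alpha(\theta_k,\Sigma_{V^\perp})\big)=-\pi\sig\Sigma_{V^\perp}=2\pi.
\]
This proves \eqref{eq:wind}. Hence every continuous commuting path from $\bX$ to $\bX'$ leaves $\mathcal B$.

The matrices have size $mn+2j+1\le C_1j^{5/2}$, where $C_1$ is universal. Given a large $d$, choose the largest $j$ with $C_1j^{5/2}\le d$, so that $\ep\le Cd^{-1/5}$. Enlarge all tuples above to size $d$ by adding the constant block $(1,0,0,0)$; this affects no step of the argument. In view of \eqref{eq:dist}, Theorem~\ref{t:four} is proved.\qed

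%------------------------------------------------------------
\section{Applications to curves of matrices}\label{sec:app}
%------------------------------------------------------------

\subsection{Proof of Corollary~\ref{c:ext}}

Since $\Norm(d)$ is closed, we may assume that $E$ is closed. On each bounded component $(a,b)$ of $\R\setminus E$, use the path from $f(a)$ to $f(b)$ given by Theorem~\ref{t:normal}, with constant speed. This speed is at most $52\Lip(f)$. On the unbounded components, extend $f$ by its value at the endpoint. The triangle inequality gives the asserted Lipschitz bound.\qed

\subsection{Proof of Corollary~\ref{c:Lin}}

Let $\delta:=\max_I\|[T^*,T]\|^{1/2}$. If $\delta=0$, take $A=T$. Otherwise, choose a partition $t_0<\dots<t_s$ of $I$ such that $T$ has oscillation at most $\delta$ on each $[t_{\nu-1},t_\nu]$. By Proposition~\ref{p:KS}, there are normal matrices $A_\nu$ with $\|A_\nu-T(t_\nu)\|\le C_0\delta$. Then
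\[
    \|A_\nu-A_{\nu-1}\|\le(2C_0+1)\,\delta.
\]
On $[t_{\nu-1},t_\nu]$, let $A$ be the path from $A_{\nu-1}$ to $A_\nu$ given by Theorem~\ref{t:normal}, with constant speed. Then, for all $t\in I$,
\[
    \|A(t)-T(t)\|\le\big(52(2C_0+1)+C_0+1\big)\,\delta.
\]

Now assume that $L:=\Lip(T)<\infty$. If $L|I|\le\delta$, the constant curve $A=A_0$ has the required properties. Otherwise, use the partition into $\lceil L|I|/\delta\rceil$ intervals of equal length $h$. Then $\delta/2\le Lh\le\delta$, and therefore
\[
    \Lip(A)\le52(2C_0+1)\,\frac\delta h\le104(2C_0+1)\,L.
\]
The corollary is proved.\qed

\end{document}
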